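\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Upper limit on the negative magnetoresistance of germanium doped by multiply charged acceptors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The giant negative magnetoresistance of Ge:Hg and Ge:Cu has been ascribed to impurity g-factors of 100 and 48. We prove that in the six-band model of germanium no local potential can give a bound hole a magnetic moment above $32.1\mu_B$, at any field and temperature. For a double acceptor with arbitrary interaction between its holes we obtain a limit on the equilibrium hole concentration that contains only Luttinger parameters. The law reported for Ge:Hg exceeds this limit. The law for Ge:Cu is excluded under additional stated approximations. Both slopes correspond to nearly the same relative change of temperature, which suggests a thermometric origin.
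\end{abstract}
\maketitle

Few materials are understood as well as germanium, yet one of its largest magnetotransport effects has, to our knowledge, remained unexplained for twenty-five years. Ganichev {\it et al.}~\cite{G} found that the resistance of Ge:Hg and Ge:Cu falls as $\exp(-g\mu_BB/k_BT)$ in fields up to about 2~T, with $g=100$ and $g=48$. They attributed this to an increase of the hole concentration caused by spin splitting of the ionized center, and left the size of $g$ as an open problem. Here we show that for Ge:Hg the problem has no solution within the six-band model. The increase of the equilibrium concentration has an upper limit which is {\em independent} of the impurity potential, and the reported law lies above it.

Magnetic moments of bound holes have so far been calculated for particular potentials. Effective-mass theory gives g-factors from about $-1$ for shallow to about 10 for deep acceptors in Ge~\cite{G,MM}, and formulas in terms of radial wave functions are known for spherical wells~\cite{MS}. Such calculations leave open whether an unknown central-cell potential could give much more. Sum rules bound the orbital magnetization of Bloch electrons by an effective magneton per particle~\cite{SN,PS}. Spectral edges of one-particle Hamiltonians are known to be Lipschitz functions of a uniform field~\cite{B,CP}. We borrow from the latter works the idea of comparing two fields by means of an auxiliary oscillator or a smooth localization, and combine it with the coherent-state trace argument of Berezin and Lieb~\cite{BL}. The new elements are an optimal constant for a degenerate band, an extension to two interacting fermions, and the resulting limit on the carrier concentration at finite field and temperature.

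We describe $N$ holes by the six-band Hamiltonian~\cite{L}
\begin{equation}
H_B=\sum_{i=1}^N\Big[\frac{\hbar^2}{2m_0}\sum_{ab}D_{ab}\pi_a\pi_b+\mu_BB\,G\Big]_i+V .
\label{H}
\end{equation}
Here $\boldsymbol\pi=-i\nabla-e{\bf A}/\hbar$, ${\bf A}=B\,{\bf n}\times{\bf r}/2$, and $G=2S_n-(3\kappa+1)L_n$, where $L_n$ and $S_n$ are the components along the unit vector ${\bf n}$ of the band orbital momentum 1 and the spin $1/2$. The matrices $D_{ab}=D_{ba}$ act on the orbitals $X,Y,Z$. They are defined by $D({\bf v})=\sum D_{ab}v_av_b$, with
\begin{equation}
D({\bf v})=(\gamma_1-2\gamma_2)v^2+6\gamma_3{\bf v}{\bf v}^T-6(\gamma_3-\gamma_2)\,{\rm diag}(v_a^2).
\label{D}
\end{equation}
For Ge, $\gamma_1=13.38$, $\gamma_2=4.24$, $\gamma_3=5.69$, and $\kappa=3.41$~\cite{HS}. The small cubic Zeeman term is omitted.

The potential $V$ is any field-independent Hermitian matrix function of the hole coordinates, symmetric under exchange of the holes and bounded apart from Coulomb singularities. It includes the spin-orbit splitting, the central cell and the hole-hole interaction, and it may differ between charge states. Unless stated otherwise, $V$ is invariant under time reversal and under the tetrahedral group of a substitutional site. The holes are enclosed in a sphere around the impurity, with zero boundary values, so that $Z_N=\Tr e^{-\beta H_B}$ is finite ($\beta=1/k_BT$). The radius of the sphere is arbitrary.

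For dilute acceptors with $N$ holes in the neutral state, the concentration $p$ of nondegenerate free holes obeys
\[
\frac{p\,(N_D+p)}{N_A-N_D-p}=\frac{z_vZ_{N-1}}{Z_N}.
\]
Here $N_A$ and $N_D$ are the acceptor and donor concentrations, and $z_v$ is the partition function per volume of a free hole. Higher charge states are negligible, since the second ionization energy exceeds the first by at least 140~meV~\cite{G}. The left side divided by $p$ increases with $p$. Hence, whenever the field raises $p$,
\begin{equation}
\frac{p(B)}{p(0)}\le\frac{\hat z_v\hat Z_{N-1}}{\hat Z_N}
\label{ma}
\end{equation}
at any compensation. A hat denotes the ratio of a quantity to its zero-field value at the same temperature.

We first state the results. Let ${\bf e}_1,{\bf e}_2,{\bf n}$ be a right-handed orthonormal triad, and put
\[
x=\frac{\mu_BB}{k_BT},\quad l^2=\frac{\hbar}{eB},\quad
\bar D=\frac{D({\bf e}_1)+D({\bf e}_2)}{2}.
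\]
For one hole in any potential, symmetric or not, the free energy $F=-k_BT\ln Z_1$ satisfies
\begin{equation}
|F(B)-F(B')|\le c\,\mu_B|B-B'|,
\label{lip}
\end{equation}
where $c$ is the largest eigenvalue of $\bar D-G$. For all field directions $c<32.1$. Along $[001]$ and $[111]$ one has $c=\gamma_1+\gamma_2+3\kappa+2=29.85$ and $c=\gamma_1+\gamma_3+3\kappa+2=31.30$, and these two constants cannot be lowered in Eq.~(\ref{lip}). Thus the single hole of Hg$^-$ cannot have even one third of the moment assigned to it.

For symmetric potentials, and for all $B$ and $T$,
\begin{gather}
\hat Z_1,\ \hat z_v\le f(x)=\tfrac13\big(e^{32.1x}+2e^{9.6x}\big),\label{one}\\
\hat Z_2\ge e^{-3\gamma_1x}.\label{two}
\end{gather}
Inserting these in Eq.~(\ref{ma}) gives the main result. For every double acceptor in germanium,
\begin{equation}
\frac{p(B)}{p(0)}\le f(x)^2\,e^{3\gamma_1x}.
\label{main}
\end{equation}
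This includes the shift of the band, the diamagnetism of the neutral center and all excited states. Since $\ln f$ is convex and vanishes at zero, $x^{-1}\ln f$ increases with $x$. The right side is therefore below $e^{80x}$ for $x\le0.041$, which covers the whole range in which $g=100$ was determined ($B\le2$~T, $T\ge33$~K).

Three further inequalities use more information about the system. If $r_0^2$ is the mean square distance of a hole from the neutral center at zero field, then
\begin{equation}
\hat Z_N\ge\exp\!\Big[-\frac{N(\gamma_1+4\gamma_3)\,r_0^2}{6l^2}\,x\Big].
\label{rad}
\end{equation}
If the free holes are treated in the four-band spherical approximation, then
\begin{equation}
\hat z_v\le1+31x^2\qquad(x\le0.21).
\label{band}
\end{equation}
Finally, suppose that the two holes of Cu$^-$ occupy the lowest $\Gamma_8$ quartet of a common potential, and that the field acts within this quartet to first order. For any time-reversal invariant interaction among the six pair states,
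\begin{equation}
\hat Z_2\le\cosh(49.2\,x).
\label{shell}
\end{equation}

Table~\ref{T} compares the limits with the fits of Ref.~\cite{G}. The last column uses $r_0=5$~nm. This is a generous estimate: the decay length $\hbar/\sqrt{2m_lE}$ of the light-hole tail is 3.2~nm for Hg ($E=90$~meV) and 4.7~nm for Cu ($E=40$~meV). With this input the field can at most multiply the concentration in Ge:Hg by 2.5 at 33~K and 2~T, where the fit requires 59.

\begin{table}[t]
\caption{Upper limits on $p(B)/p(0)$ at $B=2$~T, rounded upward, and the drop of resistance $e^{gx}$ given by the fits of Ref.~\cite{G}. The last column combines Eqs.~(\ref{ma}), (\ref{rad}) and (\ref{band}) with Eq.~(\ref{one}) for Hg$^-$ and with Eq.~(\ref{shell}) for Cu$^-$.}
\label{T}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $T$ (K) & $x$ & Fit & Eq.~(\ref{main}) & With $r_0=5$~nm\\ \hline
Ge:Hg & 33 & 0.0407 & 59 & 26 & 2.5\\
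Ge:Hg & 38 & 0.0354 & 34 & 17 & 2.2\\
Ge:Cu & 20 & 0.0672 & 25 & -- & 18\\
Ge:Cu & 29 & 0.0463 & 9.2 & -- & 5.7\\
\end{tabular}
\end{ruledtabular}
\end{table}

The reason for these limits is that a magnetic field can be imitated by a geometric phase, at a cost in energy which does not involve $V$. To prove them we need some properties of $D$. For real unit vectors ${\bf n}$ and ${\bf v}$ put $t_a=n_av_a$, so that $\sum|t_a|\le1$. Then $\sum t_a^2-(\sum t_a)^2=-2\sum_{a<b}t_at_b\le1/2$, because the sum of the positive $t_a$ times the modulus of the sum of the negative ones is at most $1/4$. Together with the Cauchy-Schwarz inequality this gives
\[
\tfrac13{\bf n}{\bf n}^T\le{\rm diag}(n_a^2)\le\tfrac12+{\bf n}{\bf n}^T .
\]
From Eq.~(\ref{D}) we obtain
\begin{equation}
\gamma_1+\gamma_2-3\gamma_3+6\gamma_2{\bf n}{\bf n}^T\le D({\bf n})\le\gamma_1+4\gamma_3 .
\label{Db}
\end{equation}
In particular $D({\bf n})\ge0.55$, so $H_B$ is elliptic and has a discrete spectrum in the sphere. Equation~(\ref{D}) also gives $\bar D=[3\gamma_1-D({\bf n})]/2$ and an orbital trace of $\bar D$ equal to $3\gamma_1$. Since ${\bf n}{\bf n}^T=1-L_n^2$, Eq.~(\ref{Db}) yields $\bar D\le19.795-12.72(1-L_n^2)$. Using $|2S_n|=1$ and $3\kappa+1=11.23$, we find
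\begin{equation}
\bar D-G\le C\equiv9.6+22.5\,\Pi ,
\label{C}
\end{equation}
where $\Pi$ projects on $L_n=1$. In any tetrahedrally invariant state, the orbital density matrix of one hole commutes with an irreducible representation and so equals $1/3$. In such a state
\begin{equation}
\langle\Pi\rangle=\tfrac13,\qquad\langle\bar D\rangle=\gamma_1 .
\label{sym}
\end{equation}

Now let $\alpha$ be a complex Lipschitz function of the coordinates, and let
\[
u_j=e^{-|\alpha|^2/2}\alpha^j/\sqrt{j!},\qquad j=0,1,\dots,
\]
be the amplitudes of a coherent state. Then $\sum|u_j|^2=1$. Differentiation gives $-i\nabla u_j=-{\bf a}\,u_j+{\bf w}_j$, where
\begin{gather*}
{\bf a}=-{\rm Im}\,(\alpha^*\nabla\alpha),\qquad\sum_ju_j^*{\bf w}_j=0,\\
{\rm Re}\sum_jw_{ja}^*w_{jb}={\rm Re}\,(\partial_a\alpha^*\partial_b\alpha)\equiv h_{ab}.
\end{gather*}
Thus $\boldsymbol\pi(u_j\psi)=u_j(\boldsymbol\pi-{\bf a})\psi+{\bf w}_j\psi$, and the cross terms cancel in the sum over $j$. As quadratic forms,
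\begin{equation}
\sum_{j,ab}u_j^*D_{ab}\pi_a\pi_bu_j=\sum_{ab}D_{ab}\big[(\pi_a-a_a)(\pi_b-a_b)+h_{ab}\big].
\label{id}
\end{equation}
All matrix functions of the coordinates, including $V$ and $G$, are unchanged by the same operation. Replacing $\alpha$ by $\alpha^*$ reverses ${\bf a}$ and preserves $h$. For two functions $\alpha$ we use the products of the amplitudes, and both ${\bf a}$ and $h$ add.

To pass to partition functions, suppose that two Hamiltonians satisfy $\sum_ju_j^*Ku_j\le K'$. Let $\phi_m,K_m$ and $\psi_k,K'_k$ be their eigenfunctions and eigenvalues in increasing order. The numbers $P_{km}=\sum_j|\langle\phi_m|u_j\psi_k\rangle|^2$ sum to one over either index, and $K'_k\ge\sum_mP_{km}K_m$. By convexity of the exponential,
\begin{equation}
\Tr e^{-\beta K'}\le\Tr e^{-\beta K}.
\label{tr}
\end{equation}
The same properties of $P_{km}$ give $K'_1+K'_2\ge K_1+K_2$. We also use the Golden-Thompson inequality $\Tr e^{X+Y}\le\Tr e^Xe^Y$ and the Peierls-Bogoliubov inequality $\Tr e^{-\beta(K+Y)}\ge e^{-\beta\langle Y\rangle}\Tr e^{-\beta K}$, where the average is taken in the Gibbs state of $K$~\cite{GT}.

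For one hole put $\zeta={\bf r}\cdot({\bf e}_1+i{\bf e}_2)$ and $\alpha=\zeta^*/(\sqrt2\,l)$. Then ${\bf a}=e{\bf A}/\hbar$ and $h=(1-{\bf n}{\bf n}^T)/2l^2$. The last term in Eq.~(\ref{id}) contributes the energy $\mu_BB\bar D$, so that
\begin{equation}
\sum_ju_j^*\big[H_0-\mu_BB(\bar D-G)\big]u_j=H_B .
\label{cmp}
\end{equation}
Equations~(\ref{C}) and (\ref{tr}) and the Golden-Thompson inequality give
\[
Z_1(B)\le\Tr e^{-\beta H_0+xC}\le Z_1(0)\,\langle e^{xC}\rangle .
\]
By Eq.~(\ref{sym}) the last average is $f(x)$. A free hole is the special case in which $V$ is the spin-orbit term and the sphere is large. This proves Eq.~(\ref{one}).

The same argument compares any two fields $B>B'$ along ${\bf n}$, with $l$ computed from $B-B'$. It gives $F(B)\ge F(B')-c\mu_B(B-B')$. With $\alpha^*$ in place of $\alpha$ it gives the opposite bound, with $\bar D+G$ in place of $\bar D-G$. Time reversal maps these two matrices into each other, so Eq.~(\ref{lip}) follows.

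For ${\bf n}$ along $[001]$ or $[111]$, Eq.~(\ref{D}) shows that $\bar D$ commutes with $L_n$ and equals $\gamma_1+\gamma_2$ or $\gamma_1+\gamma_3$ on the states $L_n=\pm1$. This gives the quoted values of $c$. To see that they are optimal, take a constant $V$ which sends all band states except $L_n=-1$, $S_n=1/2$ to infinite energy. What remains is a scalar particle with an isotropic transverse mass. Its lowest Landau level lies at $\mu_BB\langle\bar D+G\rangle=c\mu_BB$. Equation~(\ref{lip}) therefore becomes an equality for $T\to0$ and a large sphere.

For two holes the one-hole amplitudes cannot be applied to each particle separately, because that would destroy the antisymmetry of the wave function. Instead we put $\zeta_\pm=(\zeta_1\pm\zeta_2)/\sqrt2=|\zeta_\pm|e^{i\varphi_\pm}$ and choose
\[
\alpha_+=\frac{|\zeta_+|e^{-i\varphi_+}}{\sqrt2\,l},\qquad
\alpha_-=\frac{|\zeta_-|e^{-2i\varphi_-}}{2l}.
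\]
Both functions are Lipschitz and unchanged by exchange, so Eq.~(\ref{tr}) holds within the fermionic space. The doubled winding of $\alpha_-$ is compensated by its smaller amplitude:
\begin{align*}
-{\rm Im}\sum_\pm\alpha_\pm^*d\alpha_\pm
&=\frac{1}{2l^2}\sum_\pm|\zeta_\pm|^2d\varphi_\pm\\
&=\frac{1}{2l^2}\,{\rm Im}\,(\zeta_1^*d\zeta_1+\zeta_2^*d\zeta_2).
\end{align*}
Each hole therefore sees exactly the vector potential of the uniform field. Moreover,
\[
|d\alpha_+|^2+|d\alpha_-|^2\le\frac{|d\zeta_+|^2}{2l^2}+\frac{|d\zeta_-|^2}{l^2}.
\]
When only hole $i$ moves, the right side equals $\tfrac32|d\zeta_i|^2/2l^2$. Since $D({\bf v})\ge0$, the energy cost is at most $\tfrac32\mu_BB\bar D$ per hole. Using the conjugate amplitudes, with $j$ now a pair of indices, we obtain
\[
\sum_ju_jH_Bu_j^*\le H_0+\mu_BB\sum_{i=1}^2\big(\tfrac32\bar D+G\big)_i .
\]
We apply Eq.~(\ref{tr}) and then the Peierls-Bogoliubov inequality. At zero field $\langle G\rangle=0$ by time reversal and $\langle\bar D\rangle=\gamma_1$. This proves Eq.~(\ref{two}), and with it Eq.~(\ref{main}).

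Equation~(\ref{rad}) follows from the Peierls-Bogoliubov inequality with $Y=H_B-H_0$. The part of $Y$ linear in $B$ is odd under time reversal and has zero average. The quadratic part is $(e^2B^2/8m_0)\sum_iD({\bf n}\times{\bf r}_i)$. It is bounded by Eq.~(\ref{Db}), and tetrahedral symmetry gives $\langle|{\bf n}\times{\bf r}_i|^2\rangle=2r_0^2/3$.

To derive Eq.~(\ref{band}) we measure energies in $\mu_BB$ and lengths in $l$, and take ${\bf n}$ as the $z$ axis. Then $\pi^2=k^2+2\nu+1$, with Landau index $\nu$ and longitudinal wave number $k$. Let $\gamma=(2\gamma_2+3\gamma_3)/5$, $\gamma_{h,l}=\gamma_1\mp2\gamma$, and $\delta=\gamma-\kappa$. The spherical Hamiltonian for spin $J=3/2$ has the usual ${\bf k}\cdot{\bf p}$ factorization
\[
H=W+6\gamma Q^\dagger Q,\qquad W=\gamma_h\pi^2+2\delta J_z .
\]
Here $Q=\sum_aT_a\pi_a$, and the $2\times4$ matrices $T_a$ connecting spin $3/2$ to spin $1/2$ obey
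\begin{align*}
T_a^\dagger T_b&=\tfrac34\delta_{ab}-\tfrac16(J_aJ_b+J_bJ_a)+\tfrac i3\epsilon_{abc}J_c,\\
T_aT_b^\dagger&=\tfrac23\delta_{ab}-\tfrac i3\epsilon_{abc}\sigma_c .
\end{align*}
It follows that $QQ^\dagger=\tfrac23(\pi^2+\sigma_z/2)$. The components of $Q^\dagger|\nu,\pm\tfrac12\rangle$ with $J_z=\pm\tfrac32,\pm\tfrac12,\mp\tfrac12$ have Landau indices $\nu\pm1,\nu,\nu\mp1$. Their squared moduli are $\nu+1,\,2k^2/3,\,\nu/3$ for the upper sign and $\nu,\,2k^2/3,\,(\nu+1)/3$ for the lower sign.

We apply the Golden-Thompson inequality in each finite block of fixed $k$ and $\nu-J_z$, and use
\[
e^{-6\gamma xQ^\dagger Q}=1-\tfrac32\int_0^{4\gamma x}\!ds\;Q^\dagger e^{-3sQQ^\dagger/2}Q .
\]
Normalize the trace so that the scalar operator $e^{-t\pi^2}$ has trace $\tau(t)=t^{-1/2}/\sinh t$. The zero-field partition function then corresponds to $2y_h^{-3/2}+2y_l^{-3/2}$, with $y_{h,l}=\gamma_{h,l}x$. With the weight $e^{-t\pi^2}$, the averages of $\nu$, $\nu+1$ and $k^2$ are $e^{-t}/(2\sinh t)$, $e^{t}/(2\sinh t)$ and $1/2t$. Putting $t=y_h+s$ and adding the two signs, we obtain
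\[
z_v\le2\tau(y_h)(\cosh3\delta x+\cosh\delta x)-\int_{y_h}^{y_l}I(t)\,dt,
\]
where
\begin{align*}
\frac{I(t)}{\tau(t)}={}&\frac{3\cosh(s/2-y_h-3\delta x)}{2\sinh t}+\frac{\cosh(s/2+\delta x)}{t}\\
&+\frac{\cosh(3s/2-y_h-\delta x)}{2\sinh t}.
\end{align*}
Since $\cosh\ge1$ and $t/\sinh t\ge e^{-t^2/6}$, we have $I(t)\ge3t^{-5/2}-\tfrac56t^{-1/2}$. Integrating, and using $\tau(y_h)\le y_h^{-3/2}$, we find
\[
\hat z_v\le\cosh3\delta x+\cosh\delta x-1+\tfrac56\gamma_h^{3/2}\big(\gamma_l^{1/2}-\gamma_h^{1/2}\big)x^2 .
\]
With $\gamma_h=3.16$, $\gamma_l=23.6$ and $\delta=1.70$ this gives Eq.~(\ref{band}).

For Eq.~(\ref{shell}), let $m_1\ge m_2$ be the two largest moments in the lowest quartet, in units of $\mu_B$. We use $K'_1+K'_2\ge K_1+K_2$ with $K'=H_B$ and $K=H_0-\mu_BBC$, and let $B\to0$. This shows that $m_1+m_2$ is at most the sum of the two largest eigenvalues of $C$ projected on the quartet. By Eq.~(\ref{sym}) the projection of $\Pi$ has trace $4/3$, so
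\[
m_1+m_2\le2\times9.6+\tfrac43\times22.5=49.2 .
\]
By the Pauli principle and time reversal, the moment $M$ of the pair has its spectrum between $-49.2$ and $49.2$. The Golden-Thompson inequality then gives $\hat Z_2\le\langle e^{xM}\rangle=\langle\cosh xM\rangle$, which proves Eq.~(\ref{shell}).

The conclusion for copper is weaker than that for mercury. For two holes with unrestricted correlations, the functions $\alpha_\pm$ give only $\hat Z_2\le e^{84x}$, from the largest eigenvalue of $\tfrac32\bar D-G$. This does not exclude $g=48$, so the assumption of a common quartet is needed. All our limits refer to the Hamiltonian (\ref{H}) and to the equilibrium concentration, which is the quantity invoked in Ref.~\cite{G}. They do not constrain the mobility. The reported disappearance of the effect under illumination, however, speaks against a large increase of mobility.

The published slopes point to another cause, which we offer as a conjecture. Suppose that the sample in the field is at a temperature $T'$ while the thermometer reads $T$. Apart from a slowly varying prefactor, an activated resistance then changes by the factor
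\[
\exp\!\Big[-\frac{E}{k_BT}\Big(1-\frac{T}{T'}\Big)\Big].
\]
The fitted slopes are 5.8~meV/T for Hg and 2.8~meV/T for Cu. Dividing by $E=90$ and 40~meV gives $1-T/T'=0.064$ and $0.070$ per tesla. The slopes differ by a factor of two, but these two numbers agree within ten percent.

Errors of this sign and order are typical of silicon diode thermometers. At 2~T and in the unfavorable orientation they read low by roughly 20\% at 20~K, several percent at 40~K and one percent at 60~K~\cite{LS}. A regulator using such a sensor would heat the sample as the field rises. This would account for the insensitivity of the effect to compensation, its fading at higher temperature, and its absence when the carriers are generated by light. It would not account for the null result in Ge:Ga, unless that sample was measured outside its activated range or without active regulation. Reference~\cite{G} does not specify the thermometer, so the question must be settled by experiment. The conjecture predicts that Ge:Hg and Ge:Cu mounted side by side show changes of the logarithm of the resistance in the ratio $90:40$, and that both giant effects vanish when a field-insensitive sensor is used.

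In summary, the Luttinger parameters of germanium limit the magnetic moment of a bound hole to $32.1\mu_B$, and they limit the field-induced ionization of any double acceptor through Eq.~(\ref{main}). Within the six-band model, no impurity potential and no interaction between the holes can produce the giant negative magnetoresistance of Ge:Hg by a shift of levels. The same holds for Ge:Cu under the additional approximations stated above. The measurements should be repeated with independent control of the sample temperature.

\begin{thebibliography}{99}
\bibitem{G} S. D. Ganichev, H. Ketterl, W. Prettl, I. A. Merkulov, V. I. Perel, I. N. Yassievich, and A. V. Malyshev, Phys. Rev. B {\bf 63}, 201204(R) (2001); arXiv:cond-mat/0011405.
\bibitem{MM} A. V. Malyshev and I. A. Merkulov, Phys. Solid State {\bf 39}, 49 (1997).
\bibitem{MS} D. S. Miserev and O. P. Sushkov, arXiv:1508.06030.
\bibitem{SN} K. Shinada and N. Nagaosa, arXiv:2507.12836.
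\bibitem{PS} D. Passos and I. Souza, arXiv:2509.16121.
\bibitem{B} J. Bellissard, Commun. Math. Phys. {\bf 160}, 599 (1994).
\bibitem{CP} H. D. Cornean and R. Purice, arXiv:1406.6624.
\bibitem{BL} F. A. Berezin, Math. USSR Izv. {\bf 6}, 1117 (1972); E. H. Lieb, Commun. Math. Phys. {\bf 31}, 327 (1973).
\bibitem{L} J. M. Luttinger, Phys. Rev. {\bf 102}, 1030 (1956).
\bibitem{HS} J. C. Hensel and K. Suzuki, Phys. Rev. B {\bf 9}, 4219 (1974).
\bibitem{GT} S. Golden, Phys. Rev. {\bf 137}, B1127 (1965); C. J. Thompson, J. Math. Phys. {\bf 6}, 1813 (1965); M. B. Ruskai, Commun. Math. Phys. {\bf 26}, 280 (1972).
\bibitem{LS} Lake Shore Cryotronics, {\it Temperature Measurement and Control Catalog}, typical field-dependent errors of DT-400 series silicon diodes.
\end{thebibliography}

\end{document}
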